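\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\Q}{\bar{\mathbf Q}_\ell}
\newcommand{\G}{\Gamma}
\newcommand{\cB}{\mathcal B}\newcommand{\cP}{\mathcal P}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cY}{\mathcal Y}\newcommand{\cN}{\mathcal N}
\newcommand{\bY}{\mathbf Y}\newcommand{\bH}{\mathbf H}\newcommand{\bS}{\mathbb S}
\newcommand{\fD}{\mathfrak D}\newcommand{\pH}{{}^pH}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pos}{pos}\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\hc}{\mathrm{hc}}

\title{Perverse sheaves on a partial flag manifold and the Lang map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
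\maketitle

\section*{Introduction}
Let $G$ be a connected reductive group defined over a finite field $\mathbf F_q$ of characteristic $p$, with Frobenius map $F$, and let $\G=G^F$. To a $\G$-equivariant morphism $f:X\to Y$, Lusztig \cite{L3} attaches the set $C_\G(f)$ of composition factors of the $\G$-equivariant perverse sheaves $\pH^j(f_!\Q)$. We consider the same morphism as he does:

$X$ consists of the pairs $(B',g)$ with $B'$ a Borel subgroup and $g^{-1}F(g)$ in the unipotent radical of $B'$;

$Y$ is a conjugacy class of parabolic subgroups;

$f(B',g)$ is the member of $Y$ which contains $B'$.

\noindent Lusztig constructs an explicit finite set $\bS(Y)$ of simple $\G$-equivariant perverse sheaves and proves that $C_\G(f)\subset\bS(Y)$, see \cite[7.6]{L3}. This leaves open which members of $\bS(Y)$ occur, and in which degrees.

In Section 2 we show that
$$C_\G(f)=\bS(Y)$$
for all $G$, $q$ and $Y$ (Theorem 2.7). We compute the alternating sum of the multiplicities of any member of $\bS(Y)$ and find that it is strictly positive. When $Y$ is a point, our formula is \cite[7.13]{L3}.

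In Section 5 we turn to the degrees. A second copy of $\G$ acts along the fibres of $f$, so that $f_!\Q$ has a $\rho$-isotypic part for each irreducible representation $\rho$ of $\G$. Let $d$ be the dimension of the full flag manifold and let $a(\rho)$ be the integer defined in 1.5. We prove the following (Theorem 5.5, Corollary 5.6).

(i) If $Y$ is the full flag manifold, the $\rho$-isotypic part has perverse cohomology in exactly one degree, namely $2d+a(\rho)$. This yields the multiplicity of every simple object in every $\pH^j(f_!\Q)$.

(ii) For any $Y$, the sum of the isotypic parts with $a(\rho)=a$ becomes Verdier self-dual after a shift by $2d+a$. Its perverse cohomology lies in degrees $2d,\dots,2d+2a$.

(iii) If $Y$ is a point, both ends of this range are attained for every $\rho$.

\noindent When $Y$ is not the full flag manifold we do not determine the multiplicities degree by degree. The conjecture in \cite[\S8]{L3} is not treated here.

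In Section 3 we identify the isotypic parts with horocycle transforms of representations of $\G$. This transform goes back to Lusztig; we use it in the form given by Eteve \cite{E}. For character sheaves the transform is known to become exact after composition with the long intertwining functor \cite{BFO}, \cite{CY}, \cite{GIT}. For unipotent representations it is studied in \cite{L4} modulo lower two-sided cells. Statement (i) concerns the transform itself, with no intertwining functor and no passage to a quotient.

The idea behind (i) is that the Serre functor should act on these transforms essentially as a shift. This is suggested by the description of the Serre functor as a full twist \cite{BBM}, and by the theorem of Bonnaf\'e, Dudas and Rouquier \cite{BDR} that the full twist shifts the unipotent isotypic parts of the cohomology of Deligne--Lusztig varieties. The proof uses neither of these results, nor the theory of cells. It rests on a symmetry proved in Section 4, on Artin vanishing and on the hard Lefschetz theorem.

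\section*{Contents}
1. Preliminaries.

2. The equality $C_\G(f_J)=\bS(\cP_J)$.

3. The stack $\bY$ and the complexes $K_\rho$.

4. A symmetry.

5. The perverse cohomology of $f_{J!}\Q$.

\section*{1. Preliminaries}
\no{1.1} Varieties are over $\bar{\mathbf F}_q$, $\ell$ is a prime different from $p$, and Tate twists are ignored. For a quotient stack $\mathbf S$, let $\cD(\mathbf S)$ be the bounded constructible derived category of $\Q$-sheaves, with its usual operations and perverse $t$-structure \cite{LO}. We write $\fD$ for Verdier duality, $[K]$ for the class of $K$ in the Grothendieck group, and $(K:A)$ for the multiplicity of a simple object $A$ in $K$. By Artin vanishing we mean that $h_!$ preserves ${}^p\cD^{\ge0}$ when $h$ is affine \cite[4.1]{BBD}. For the hard Lefschetz theorem see \cite[5.4.10]{BBD}.

We fix an $F$-stable Borel subgroup $B=TU$, with $T$ an $F$-stable maximal torus, and set $d=\dim U$, $r=\dim T$. Let $W$ be the Weyl group, $I$ its set of simple reflections, $l$ its length function and $c$ the automorphism of $W$ induced by $F$. For $y\in W$ let $\dot y$ be a representative. Let $\cB=G/B$, and let $O_y\subset\cB\times\cB$ be the set of pairs with relative position $\pos(B',B'')=y$.

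For $J\subset I$ let $\cP_J$ be the variety of parabolic subgroups of type $J$ and $\pi_J:\cB\to\cP_J$ the projection. Let $L_J$ be the standard Levi subgroup, $W_J$ its Weyl group, $w_J$ the longest element of $W_J$ and $d_J=l(w_J)$. Let ${}^JW$ be the set of $w$ of minimal length in $W_Jw$.

\no{1.2} For $y\in W$ let $\cB_y=\{B';\pos(B',F(B'))=y\}$, with inclusion $i_y$ into $\cB$. The variety $\tilde\cB_y=\{zU;z^{-1}F(z)\in U\dot yU\}$ is a principal covering of $\cB_y$ with group $T_y=\{t\in T;\dot yF(t)\dot y^{-1}=t\}$. The direct image of $\Q$ is $\cE_y=\oplus_\theta\cE_{y,\theta}$, where $\theta$ runs over the characters of $T_y$. We set
$$\Delta_{y,\theta}=i_{y!}\cE_{y,\theta}[l(y)],\qquad R_{y,\theta}=\sum_i(-1)^iH^i_c(\cB_y,\cE_{y,\theta}).$$
Let $\mathrm{Reg}$ be the regular representation of $\G$. By \cite[7.1, 7.5]{DL},
\begin{equation*}
\dim R_{y,\theta}=(-1)^{l(y)}|\G|_{p'}/|T_y|,\qquad
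\sum_{y,\theta}\dim(R_{y,\theta})R_{y,\theta}=|W|\,\mathrm{Reg}.\tag{a}
\end{equation*}
In particular, each $\rho\in\Irr\G$ occurs in some $R_{y,\theta}$.

\no{1.3} We recall some results of Lusztig and B\'edard from \cite[4.1--4.4]{L3}. Consider the sequences $(J_n,w_n)_{n\ge0}$ such that $J_0=J$, $w_n$ has minimal length in $W_{J_n}w_nW_{c(J_n)}$, and
\begin{equation*}
J_{n+1}=J_n\cap w_nc(J_n)w_n^{-1},\qquad w_{n+1}\in W_{J_{n+1}}w_nW_{c(J_n)}.\tag{a}
\end{equation*}
Such a sequence is eventually constant, and the limit $w$ of the $w_n$ gives a bijection from the set of sequences to ${}^JW$. The limit $J_w$ of the $J_n$ satisfies $wc(J_w)w^{-1}=J_w$. The map $F'=\mathrm{Ad}(\dot w)F$ is a Frobenius map of $L_{J_w}$ which preserves $T$ and $B\cap L_{J_w}$. Let $\Lambda_w$ be its group of fixed points. Objects attached to $(L_{J_w},F')$ instead of $(G,F)$ will carry a prime.

The variety $\cP_J$ is partitioned into $\G$-stable pieces $\cP_J^w$ ($w\in{}^JW$), with inclusions $j_w$. The piece $\cP_J^w$ is smooth of pure dimension $l(w)$ and carries a $\G$-equivariant principal $\Lambda_w$-bundle $\tilde\cP_J^w$. Hence a $\Lambda_w$-module $M$ defines a local system $\underline M$ on it. The set $\bS(\cP_J)$ consists of the intermediate extensions of the $\underline M[l(w)]$ with $w\in{}^JW$, $M\in\Irr\Lambda_w$. We set
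$$\Delta(w,M)=j_{w!}\underline M[l(w)].$$

For $b\in W_{J_w}$, the variety $\tilde\cB_{bw}$ lies over $\cP_J^w$ and is isomorphic over $\cP_J^w$ to $\Lambda_w\backslash(\tilde\cP_J^w\times\tilde\cB'_b)$, see \cite[4.2(d), 4.7, 4.10]{L3}. Since complexes of $\Lambda_w$-modules split, it follows that
\begin{equation*}
\pi_{J!}i_{bw!}\cE_{bw}\cong\oplus_i\,j_{w!}\underline{H^i_c(\tilde\cB'_b,\Q)}[-i].\tag{b}
\end{equation*}
The members of $\bS(\cB)$ are the intermediate extensions $A_{y,\theta}$ of the $\cE_{y,\theta}[l(y)]$. By \cite[4.14]{L3}:

(c) {\it the cone of $\Delta_{y,\theta}\to A_{y,\theta}$ is an iterated extension of shifts of objects $\Delta_{y',\theta'}$ with $y'<y$.}

\no{1.4} Let $X$ be as in the Introduction, and define $f_J:X\to\cP_J$ by $(B',g)\mapsto\pi_J(B')$. The group $\G\times\G$ acts on $X$ by
$$(g_0,g_1):(B',g)\mapsto(g_0B'g_0^{-1},g_1gg_0^{-1}).$$
Equivariant structures always refer to the first factor. Decomposing under the second factor, we write
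$$f_{J!}\Q[2d]=\oplus_{\rho\in\Irr\G}\,\rho\otimes C_{J,\rho}.$$
Note that $C_{J,\rho}=\pi_{J!}C_{\emptyset,\rho}$. We show:

(a) $C_{J,\rho}\in{}^p\cD^{\ge0}$.

\noindent The variety $X$ is the inverse image of the Springer resolution under the Lang map. Hence it is smooth of pure dimension $2d$, and $\dim(X\times_GX)=2d$. Thus the proper map $X\to\cP_J\times G$ is semismall, and the direct image of $\Q[2d]$ under it is perverse. It remains to apply Artin vanishing to $\cP_J\times G\to\cP_J$.

\no{1.5} For $\rho\in\Irr\G$ we set
$$a(\rho)=\max\{i;\ \rho\text{ occurs in }H^i(\cB,A)\text{ for some }A\in\bS(\cB)\}.$$
The set on the right is nonempty by 1.2 and 1.3(c). By hard Lefschetz it is stable under $i\mapsto-i$. Hence $a(\rho)\ge0$ and, by duality, $a(\rho^*)=a(\rho)$.

For unipotent $\rho$, the results of \cite{L2} identify $a(\rho)$ with $d$ minus the degree of $\dim\rho$ as a polynomial in $q$. Thus it is $d$ for the unit representation and $0$ for the Steinberg representation. This identification is not used in the proofs.

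\section*{2. The equality $C_\G(f_J)=\bS(\cP_J)$}
\no{2.1} Let $Z_y=\{z\in G;z^{-1}F(z)\in U\dot y\}$ and $U_y=\{u\in U;\dot yF(u)\dot y^{-1}\in U\}$. The group $U_y$ is connected of dimension $d-l(y)$, and $Z_y/U_y=\tilde\cB_y$. As in \cite[7.4]{L3}, the map $(z,z')\mapsto(zBz^{-1},z'z^{-1})$ identifies $(Z_y\times Z_y)/T_yU_y$ with $f_\emptyset^{-1}(\cB_y)$. The two copies of $\G$ act by left translation on $z$ and on $z'$. Hence
\begin{equation*}
\pH^j(i_y^*C_{\emptyset,\rho})=\oplus_\theta\Hom_\G\bigl(\rho,H_c^{l(y)+j}(\cB_y,\cE_{y,\theta^{-1}})\bigr)\otimes\cE_{y,\theta}[l(y)].\tag{a}
\end{equation*}
Summing over the strata we obtain
\begin{equation*}
[C_{\emptyset,\rho}]=\sum_{y,\theta}(-1)^{l(y)}(R_{y,\theta^{-1}}:\rho)[\Delta_{y,\theta}].\tag{b}
\end{equation*}
Set $\Pi(y)=[\pi_{J!}i_{y!}\cE_y]$. From (b) and 1.2(a) we deduce
\begin{equation*}
[f_{J!}\Q]=\sum_{y\in W}(-1)^{l(y)}\frac{|\G|_{p'}}{|T_y|}\,\Pi(y).\tag{c}
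\end{equation*}

\no{2.2} We show, by the method of \cite[1.6]{DL} and \cite[4.5]{L3}:

(a) $\Pi(xyc(x)^{-1})=\Pi(y)$ {\it for $x\in W_J$, $y\in W$.}

\noindent For a sequence $\mathbf y=(y_1,\dots,y_k)$ in $W$, consider the variety of all $(B_0,\dots,B_k)$ with $\pos(B_{i-1},B_i)=y_i$ and $B_k=F(B_0)$. It has an abelian covering of degree prime to $p$, formed by the $(g_0U,\dots,g_kU)$ with $g_{i-1}^{-1}g_i\in U\dot y_iU$ and $g_kU=F(g_0)U$. Up to isomorphism this covering does not depend on the representatives $\dot y_i$. Let $\cE_{\mathbf y}$ be the direct image of $\Q$ under the covering map. Let $\Pi(\mathbf y)$ be the class of the direct image with compact support of $\cE_{\mathbf y}$ under $(B_i)\mapsto\pi_J(B_0)$.

Multiplying two adjacent terms whose lengths add does not change $\Pi(\mathbf y)$, see \cite[3.3]{L3}. Now assume that $y_{h-1}=y_h=s\in I$. On the open set $B_{h-2}\ne B_h$, forgetting $B_{h-1}$ is a principal $\mathbf G_m$-bundle. A rank one summand of $\cE_{\mathbf y}$ is either nontrivial on the fibres or an inverse image from the base. In the first case its direct image is $0$. In the second case its direct image has class $0$, since $\mathbf G_m$ has Euler characteristic $0$. The closed set $B_{h-2}=B_h$ is an affine line bundle over the variety attached to the sequence with $y_{h-1},y_h$ removed, compatibly with the coverings. So this removal does not change $\Pi(\mathbf y)$. It follows that $\Pi(\mathbf y)=\Pi(y_1\cdots y_k)$.

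If $s\in J$, the map $(B_0,B_1,F(B_0))\mapsto(B_1,F(B_0),F(B_1))$ is a universal homeomorphism between the varieties attached to $(s,sy)$ and $(sy,c(s))$. It commutes with the maps to $\cP_J$ and lifts to the coverings. Hence $\Pi(y)=\Pi(syc(s))$. This proves (a).

\no{2.3} The following statement is due to He \cite{H}; we include a proof.

(a) {\it The map $\sqcup_{w\in{}^JW}\,W_J\times^{W_{J_w}}(W_{J_w}w)\to W$, $(x,y)\mapsto xyc(x)^{-1}$, is bijective.}

\noindent Here $W_{J_w}$ acts on $W_{J_w}w$ by $c$-twisted conjugation. Both sides have $|W|$ elements, so it is enough to prove surjectivity. Let $y_0\in W$, $J_0=J$. Given $y_n,J_n$, let $w_n$ be the shortest element of $W_{J_n}y_nW_{c(J_n)}$ and define $J_{n+1}$ by 1.3(a). Choose $u\in W_{J_n}$ with $y_n\in uw_nW_{c(J_n)}$ and set $y_{n+1}=u^{-1}y_nc(u)$. Then $y_{n+1}\in w_nW_{c(J_n)}$, so $(J_n,w_n)$ is a sequence as in 1.3. If $w$ is its limit, then for large $n$ we have $y_n\in wW_{c(J_w)}=W_{J_w}w$. This proves (a).

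\no{2.4} We show:
\begin{equation*}
[f_{J!}\Q]=|W_J|\sum_{w\in{}^JW}\frac{|\G|_{p'}}{|\Lambda_w|_{p'}}\sum_{M\in\Irr\Lambda_w}\dim M\,[\Delta(w,M)].\tag{a}
\end{equation*}
By 2.2(a), the general term of 2.1(c) is invariant under $c$-twisted conjugation by $W_J$. We have $T_{bw}=T'_b$ and $l(bw)=l(b)+l(w)$. So by 2.3(a) and 1.3(b), $[f_{J!}\Q]$ is the sum over $w\in{}^JW$ of the classes $[\Delta(w,V_w)]$, where $V_w$ is the virtual $\Lambda_w$-module
$$\frac{|W_J|}{|W_{J_w}|}\sum_{b\in W_{J_w}}(-1)^{l(b)}\frac{|\G|_{p'}}{|T'_b|}\sum_\theta R'_{b,\theta}.$$
By 1.2(a) for $(L_{J_w},F')$, this is $|W_J|\,|\G|_{p'}/|\Lambda_w|_{p'}$ times the regular representation of $\Lambda_w$. This proves (a).

\no{2.5} We must now exclude cancellation in 2.4(a). First we show:

(a) $\pi_{J!}\Delta_{y,\theta}\in{}^p\cD^{\ge0}$ {\it for any $y,\theta$.}

\noindent The device of splitting off a longest element is that of \cite{BR}. We use the monodromic Hecke categories of \cite[\S2, \S3]{LY}. Their objects, which we call kernels, are $G$-equivariant complexes on $\cB\times\cB$, twisted in each variable by a Kummer local system on $T$. Locally on $\cB\times\cB$ they are ordinary complexes, so Artin vanishing applies to them. Convolution is $K*K'=pr_{13!}(pr_{12}^*K\otimes pr_{23}^*K')$.

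A standard (resp.\ costandard) kernel of type $x\in W$ is the $!$-extension (resp.\ $*$-extension) of $\mathcal F[l(x)]$, where $\mathcal F$ is a twisted equivariant local system of rank one on $O_x$. It becomes perverse after the shift $[d]$. A standard kernel of type $x$ is invertible under convolution, and its inverse is a costandard kernel of type $x^{-1}$ (loc.\ cit.). By \cite[2.5]{L3}, $\Delta_{y,\theta}$ is the inverse image of a standard kernel $D$ of type $y$ under $B'\mapsto(B',F(B'))$; along this map the two twists cancel.

Thus $D\cong D'*\mathcal G$ with $\mathcal G=D''*D$, where $D'$ is standard and $D''$ is costandard, both of type $w_J$. Now $\mathcal G[d]$ is the direct image with compact support of a perverse sheaf under the affine map $pr_{13}:\cB\times O_y\to\cB\times\cB$. Hence $\mathcal G[d]\in{}^p\cD^{\ge0}$.

Define $m:O_{w_J}\to\cB\times\cB$ by $(B_1,B_2)\mapsto(B_2,F(B_1))$. Since $F$ has zero differential, the map $G\times O_{w_J}\to\cB\times\cB$, $(g,o)\mapsto gm(o)$, is smooth. As $\mathcal G$ is equivariant and $\dim O_{w_J}=d+d_J$, we get $m^*\mathcal G[d_J]\in{}^p\cD^{\ge0}$. By base change,
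$$\pi_{J!}\Delta_{y,\theta}=(\pi_Jpr_1)_!(\mathcal F\otimes m^*\mathcal G[d_J]),$$
where $\mathcal F$ is the local system which defines $D'$. The map $\pi_Jpr_1:O_{w_J}\to\cP_J$ is a fibration with fibre $L_J/T$, hence it is affine. Artin vanishing gives (a).

\no{2.6} We show:

(a) {\it For $w\in{}^JW$ and $M\in\Irr\Lambda_w$, the complex $\Delta(w,M)$ is perverse.}

\noindent (Compare the purity theorem for zip strata in \cite{WY}, which we do not use.) Choose $b\in W_{J_w}$ of minimal length such that $M$ occurs in $H^*(\cB',\Delta'_{b,\theta})$ for some $\theta$. By 1.3(c), the $M$-isotypic parts of $H^*(\cB',\Delta'_{b,\theta})$ and $H^*(\cB',A'_{b,\theta})$ coincide. The second is symmetric about degree $0$, by hard Lefschetz. The first vanishes in negative degrees, by 2.5(a) applied to $(L_{J_w},F')$ and the map from $\cB'$ to a point. Hence $M$ occurs in $H_c^{l(b)}(\tilde\cB'_b,\Q)$.

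By 1.3(b), $\Delta(w,M)$ is then a direct summand of $\oplus_\theta\pi_{J!}\Delta_{bw,\theta}$. So it lies in ${}^p\cD^{\ge0}$, by 2.5(a). It lies in ${}^p\cD^{\le0}$ since it is the extension by zero of a perverse sheaf. This proves (a).

\begin{stm}{Theorem 2.7} For any $J\subset I$ we have $C_\G(f_J)=\bS(\cP_J)$. For any $A\in\bS(\cP_J)$,
$$\sum_j(-1)^j(\pH^j(f_{J!}\Q):A)=|W_J|\sum_{w,M}\frac{|\G|_{p'}}{|\Lambda_w|_{p'}}\dim M\,(\Delta(w,M):A)>0.$$
\end{stm}
The formula is 2.4(a). By 2.6(a), all terms on the right are $\ge0$. If $A$ is the intermediate extension of $\underline M[l(w)]$, then $(\Delta(w,M):A)=1$. Hence the sum is positive and $A\in C_\G(f_J)$. The opposite inclusion is \cite[7.6]{L3}. The theorem is proved.

\section*{3. The stack $\bY$ and the complexes $K_\rho$}
\no{3.1} Let $\cY$ be the quotient of $G/U\times G/U$ by the free action $t:(xU,x'U)\mapsto(xtU,x'F(t)U)$ of $T$. It is a principal $T$-bundle over $\cB\times\cB$ and a homogeneous space for $G\times G$. Let $\bY=[G\backslash\cY]$, where $G$ acts diagonally. Define
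$$\tilde\alpha:G\times\cB\to\cY,\qquad(g,xB)\mapsto(xU,gF(x)U).$$
This is a smooth map whose fibres are affine spaces of dimension $d$. It is equivariant if $G\times G$ acts on the source by
\begin{equation*}
(h,h'):(g,xB)\mapsto(h'gF(h)^{-1},hxB).\tag{a}
\end{equation*}
By Lang's theorem, the quotient of $G\times\cB$ by the diagonal $G$ is $[\G\backslash\cB]$. We obtain maps
$$\bY\xleftarrow{\ \alpha\ }[\G\backslash\cB]\xrightarrow{\ \beta\ }[\G\backslash\text{point}].$$

By Lang's theorem for $T$, the $G$-orbits on $\cY$ are the inverse images of the $O_y$. The stabilizer of $(U,\dot yU)$ is $T_y\ltimes(U\cap\dot yU\dot y^{-1})$. The resulting $T_y$-covering of the orbit has inverse image $\tilde\cB_y\to\cB_y$ under $\alpha$. Hence:

(b) {\it $A\mapsto\alpha^*A[d]$ is a bijection from the set of simple perverse sheaves on $\bY$ to $\bS(\cB)$.}

\noindent Since the stabilizers have unipotent identity component, $\oplus_i\Hom(M,M'[i])$ is finite dimensional for $M,M'\in\cD(\bY)$. Idempotents split in $\cD(\bY)$, so the Krull--Schmidt theorem holds there.

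\no{3.2} The functor $\ch=\beta_*\alpha^*[d]$ commutes with $\fD$. It has a left adjoint $\hc_!=\alpha_!\beta^*[d]$ and a right adjoint $\hc_*=\alpha_*\beta^*[d]=\fD\,\hc_!\,\fD$. For $\rho\in\Irr\G$ we set
$$K_\rho=\hc_!(\rho),\qquad K'_\rho=\hc_*(\rho)=\fD(K_{\rho^*}).$$
Since $\G$-modules are semisimple, we have, functorially in $M\in\cD(\bY)$,
\begin{equation*}
\ch(M)\cong\oplus_{\rho,i}\Hom(K_\rho[i],M)\otimes\rho[i],\qquad
\Hom(K_\rho,M)^*\cong\Hom(M,K'_\rho).\tag{a}
\end{equation*}
We show:
\begin{equation*}
C_{J,\rho}\cong\pi_{J!}F_!\alpha^*K_{\rho^*}[d].\tag{b}
\end{equation*}
A point of $\cB\times_\bY\cB$ is a pair $(xB,g)$ such that $(gxU,gF(x)U)=(gxU,F(gx)U)$ in $\cY$. This condition says that $g^{-1}F(g)\in F(x)UF(x)^{-1}$. Thus the first projection $\cB\times_\bY\cB\to\cB$ is the base change of $f_\emptyset$ by $F:\cB\to\cB$, compatibly with the actions of $\G\times\G$. Hence $F^*f_{\emptyset!}\Q=\alpha^*\alpha_!\beta^*\mathrm{Reg}$. Since $F$ is a finite universal homeomorphism, $F_!F^*=1$, and (b) follows.

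By (b) and adjunction,
\begin{equation*}
\Hom(K_\rho,K_{\rho'}[i])=\Hom_{\G\times\G}(\rho\boxtimes\rho'^*,H^{2d+i}_c(X,\Q)).\tag{c}
\end{equation*}
Using 1.4(a) with $J=I$ we deduce
\begin{equation*}
\Hom(K_\rho,K_{\rho'}[i])=0\quad\text{for }i<0.\tag{d}
\end{equation*}

\no{3.3} For $0\ne N\in\cD(\bY)$, let $\tp(N)$ and $\bt(N)$ be the largest and the smallest $i$ with $\pH^i(N)\ne0$. With $A$ running over the simple perverse sheaves on $\bY$, we have
\begin{align*}
\tp(N)&=\max\{i;\Hom(N,A[-i])\ne0\text{ for some }A\},\\
\bt(N)&=\min\{i;\Hom(A[-i],N)\ne0\text{ for some }A\}.
\end{align*}
By adjunction, $\Hom(K_\rho,A[i])=\Hom_\G(\rho,H^i(\cB,\alpha^*A[d]))$. So 1.5 and 3.1(b) give:

(a) {\it $K_\rho\ne0$ and $\tp(K_\rho)=a(\rho)$.}

\noindent Let $N\ne0$ be a direct summand of $K_\rho$. We show:

(b) {\it The smallest $i$ such that $\Hom(N,A[-i])\ne0$ for some $A$ is $-\tp(N)$. Moreover, $\Hom(N,N[2i])\ne0$ for $0\le i\le\tp(N)$.}

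\noindent Take an ample $G$-equivariant line bundle on $\cB$ and pull it back by the first projection $\bY\to[G\backslash\cB]$. Its Chern class defines a morphism $\xi:M\to M[2]$, functorial in $M\in\cD(\bY)$. By hard Lefschetz, composition with $\xi^i$ is an isomorphism
$$\Hom(K_\rho,A[-i])\to\Hom(K_\rho,A[i])$$
for $i\ge0$. It respects any direct sum decomposition of $K_\rho$, so the same holds with $N$ in place of $K_\rho$. This gives the first assertion, and shows that $\tp(N)\ge0$.

Now take $i=\tp(N)$ and a nonzero $\phi:N\to A[-i]$. Then $\phi[2i]\circ\xi^i=\xi^i\circ\phi\ne0$. Hence $\xi^i$ is nonzero on $N$, and so are the lower powers of $\xi$. This proves (b).

\section*{4. A symmetry}
\no{4.1} Let $e:\mathbf S\to\mathbf S'$ be a principal $T$-bundle. We say that $M\in\cD(\mathbf S)$ is {\it monodromic} for $e$ if it lies in the triangulated subcategory generated by $e^*\cD(\mathbf S')$. A tensor product of monodromic objects is monodromic. We recall a standard fact.

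(a) {\it For monodromic $M$ we have $e_*M\cong e_!M[r]$, functorially in $M$.}

\noindent The lowest cohomology sheaf of $e_!\Q$ is $\Q$, in degree $r$. This gives a natural morphism
$$e_*M[-r]\to e_*M\otimes e_!\Q=e_!e^*e_*M\to e_!M.$$
To see that it is invertible we may assume that $M$ is an inverse image and that the bundle is trivial. The claim then follows from the K\"unneth formula, since the cup product $H^i(T)\otimes H^r_c(T)\to H_c^{i+r}(T)$ is bijective.

\no{4.2} Fix an integer $n\ge1$ which is prime to $p$ and divisible by all the $|T_y|$. Let $T$ act on $\cY$ by $t:(xU,x'U)\mapsto(xU,x't^nU)$. Then $\bar\cY=[\cY/T]$ is a gerbe over $\cB\times\cB$ with finite stabilizers. So the direct images with and without compact support agree for a fibration with fibre $\bar\cY$. Let $\bH=[G\backslash\bar\cY]$, and let $\tau:\bY\to\bH$ be the obvious principal $T$-bundle. We show:

(a) {\it Any simple perverse sheaf on $\bY$ lies in $\tau^*\cD(\bH)$. Hence any object of $\cD(\bY)$ is monodromic for $\tau$.}

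(b) {\it Any $G\times G$-equivariant complex on $\cY\times\bar\cY$ is, as an equivariant complex, monodromic for $\cY\times\bar\cY\to\bar\cY\times\bar\cY$.}

\noindent In (a) the group $G_1=G$ acts on $\cY$. In (b) the group $G_1=G\times G\times T$ acts on $\cY\times\cY$, with $T$ acting on the second factor. In both cases there are finitely many orbits, and each is stable under a further copy of $T$ which commutes with $G_1$. It is enough to show that any $G_1$-equivariant local system on an orbit is $G_1\times T$-equivariant. This holds if the projection to $T$ of the stabilizer in $G_1\times T$ of a point has a homomorphic section. Indeed, the stabilizers in $G_1$ and in $G_1\times T$ then have the same group of components.

In case (a), take the point $(U,\dot yU)$. The separable isogeny $\lambda(t)=F(t)\,y^{-1}(t)^{-1}$ of $T$ has kernel $T_y$. Hence $t^n=\lambda(\psi(t))$ for an endomorphism $\psi$ of $T$, and $t\mapsto(\psi(t);t)$ is a section.

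In case (b), the orbits are those of the points $((U,U),(\dot uU,\dot vU))$ with $u,v\in W$, and $t\mapsto(1,t^{-n},v^{-1}(t);t)$ is a section.

\no{4.3} Let $\Phi=\alpha_*\beta^*\beta_*\alpha^*$, so that $\hc_*\ch=\Phi[2d]$. We show:

(a) {\it Let $M=\tau^*A$ with $A\in\cD(\bH)$. There is an isomorphism
$$H^0_c(\bY,M'\otimes\Phi M)\cong H^0_c(\bY,M\otimes\Phi M')$$
which is functorial in $M'\in\cD(\bY)$.}

\noindent Define $G\times\cB\times\cB\to\cY\times\bar\cY$ by $(g,B_1,B_2)\mapsto(\tilde\alpha(g,B_1),\tilde\alpha(g,B_2))$. This map is $G\times G$-equivariant for the action as in 3.1(a). Dividing by the diagonal $G$ we obtain
$$\sigma:[\G\backslash(\cB\times\cB)]\to\mathbf Z:=[G\backslash(\cY\times\bar\cY)].$$
Let $\gamma_1:\mathbf Z\to\bY$ and $\gamma_2:\mathbf Z\to\bH$ be the projections, and let $\mathcal K=\sigma_*\Q$. For $i=1,2$ and any complex $C$ on the target of $\gamma_i$, we claim that the natural map
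\begin{equation*}
\mathcal K\otimes\gamma_i^*C\to\sigma_*\sigma^*\gamma_i^*C\tag{b}
\end{equation*}
is invertible. We check this after base change by an orbit map from $G\times G$ to $\cY$ (if $i=1$) or to $\bar\cY$ (if $i=2$). This orbit map is smooth and surjective. By equivariance, $\sigma$ becomes the product of a fixed map with the identity of $G\times G$, and $\gamma_i^*C$ becomes an inverse image from $G\times G$. Then (b) is the K\"unneth isomorphism \cite[4.2.7]{BBD}.

Let $\alpha_1,\alpha_2:[\G\backslash(\cB\times\cB)]\to\bY$ be the composites of $\alpha$ with the two projections. Then $\alpha_1=\gamma_1\sigma$ and $\tau\alpha_2=\gamma_2\sigma$. By base change, $\Phi=\alpha_{1*}\alpha_2^*=\alpha_{2*}\alpha_1^*$. Hence (b) gives
$$\Phi M=\gamma_{1*}(\mathcal K\otimes\gamma_2^*A),\qquad
\tau_*\Phi M'=\gamma_{2*}(\mathcal K\otimes\gamma_1^*M').$$
Since $\gamma_1$ has fibre $\bar\cY$, we may replace $\gamma_{1*}$ by $\gamma_{1!}$.

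The map $\gamma_2$ is the principal $T$-bundle $\mathbf Z\to[G\backslash(\bar\cY\times\bar\cY)]$, followed by a fibration with fibre $\bar\cY$. For this bundle $\mathcal K$ is monodromic by 4.2(b), and $\gamma_1^*M'$ is monodromic by 4.2(a). Applying 4.1(a) to both sides of the second equality, we obtain $\tau_!\Phi M'\cong\gamma_{2!}(\mathcal K\otimes\gamma_1^*M')$, functorially in $M'$.

By the projection formula, both sides of (a) are now identified with
$$H^0_c(\mathbf Z,\mathcal K\otimes\gamma_1^*M'\otimes\gamma_2^*A).$$
This proves (a).

\begin{stm}{Proposition 4.4} For any $M\in\tau^*\cD(\bH)$ there is an isomorphism
$$\oplus_{\rho,i}\Hom(K_\rho[i],M)\otimes K'_\rho[i]\ \cong\ \oplus_{\rho,i}\Hom(M,K_\rho[i])^*\otimes K_\rho[i].$$
\end{stm}
By 3.2(a), the left hand side is $\hc_*\ch(M)$. By Verdier duality, $\Hom(M_1,M_2)$ is dual to $H^0_c(\bY,M_1\otimes\fD M_2)$. Also $\fD\,\hc_*\ch\,\fD=\hc_!\ch$. Hence 4.3(a), applied to $(\fD M')[2d]$, gives
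\begin{align*}
\Hom(\hc_*\ch(M),M')&\cong\Hom(M,\hc_!\ch(M'))\\
&\cong\oplus_{\rho,i}\Hom(M,K_\rho[i])\otimes\Hom(K_\rho[i],M'),
\end{align*}
functorially in $M'$. The last functor is represented by the right hand side in the proposition. We conclude by Yoneda's lemma.

\section*{5. The perverse cohomology of $f_{J!}\Q$}
\no{5.1} Let $\cN$ be the finite set of isomorphism classes of indecomposable direct summands of the various $K_\rho$. Let $\mathcal C\subset\cD(\bY)$ consist of the finite direct sums of shifts of members of $\cN$. By 3.2(d), no member of $\cN$ is a nontrivial shift of a member of $\cN$.

Let $N\in\mathcal C$. By 3.2(a), the functor $\Hom(N,-)^*$ is a direct summand of a representable functor. So there is an object $SN$ with
$$\Hom(N,M)^*\cong\Hom(M,SN),$$
functorially in $M\in\cD(\bY)$. The functor $S:\mathcal C\to\cD(\bY)$ is additive and fully faithful, it commutes with shifts, and $SK_\rho=K'_\rho$.

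For any $\rho$ there is a simple perverse sheaf $M$ with $\Hom(K_\rho[i],M)\ne0$ for some $i$. By 4.2(a), Proposition 4.4 applies to $M$. It shows that $K'_\rho\in\mathcal C$, so $S$ preserves $\mathcal C$. We see that:

(a) {\it There are a permutation $\nu$ of $\cN$ and integers $m_N$ such that $SN\cong\nu(N)[m_N]$ for all $N\in\cN$.}

\no{5.2} We show:

(a) {\it For $N\in\cN$ we have $\bt(N)=\tp(N)=\tp(\nu(N))$ and $m_N=2\tp(N)$.}

\noindent Let $a=\tp(N)$. By 3.3(b), $\Hom(N,N[2a])\ne0$. The dual of this space is $\Hom(N,\nu(N)[m_N-2a])$. Hence $m_N\ge2a$, by 3.2(d).

Next, $\Hom(A[-i],SN)$ is dual to $\Hom(N,A[-i])$. So $\bt(SN)=-a$, again by 3.3(b). Therefore
$$\tp(\nu(N))\ge\bt(\nu(N))=m_N-a\ge a=\tp(N).$$
The two extreme terms have the same sum over $N\in\cN$. Hence equality holds throughout for every $N$. This proves (a).

\no{5.3} We show:

(a) {\it For any $\rho$, the complex $K_\rho[a(\rho)]$ is perverse.}

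\noindent Fix $a\ge0$, and let $M_0$ be the direct sum of the $N\in\cN$ with $\tp(N)=a$. By 5.2(a), $SM_0\cong M_0[2a]$. Let $\Psi=\tau^*\tau_*$. Since $\tau_*\cong\tau_![r]$ and $\tau^!=\tau^*[2r]$, the functor $\Psi[r]$ is both left and right adjoint to $\Psi$. Set $M=\Psi M_0$. For any $M'$ we have
$$\Hom(M,M')^*=\Hom(M_0,\Psi M'[r])^*=\Hom(\Psi M'[r],M_0[2a])=\Hom(M',M[2a]).$$
So Proposition 4.4 for this $M$ reads
$$SE\cong E[2a],\quad\text{where }E=\oplus_{\rho,i}\Hom(K_\rho[i],M)\otimes K_\rho[i].$$

Decompose $E$ into objects $N[k]$ with $N\in\cN$, and let $E_{a'}$ be the sum of those with $\tp(N)=a'$. By 5.2(a) and Krull--Schmidt, $SE_{a'}\cong E_{a'}[2a]$. If $E_{a'}\ne0$, then 5.2(a) also gives $\tp(SE_{a'})=\tp(E_{a'})-2a'$, so that $a'=a$. Thus $E=E_a$.

Now take $a=a(\rho)$. By 3.3(a), $K_\rho$ has a summand $N\in\cN$ with $\tp(N)=a$. Some shift of a simple perverse sheaf has a nonzero map to $N$, so $\tau_*N\ne0$ by 4.2(a). Hence
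$$\Hom(N[-r],\Psi N)=\Hom(\tau_*N,\tau_*N)\ne0.$$
It follows that $K_\rho[-r]$ is a direct summand of $E=E_a$. So every indecomposable summand $N'$ of $K_\rho$ has $\tp(N')=a$. Together with 5.2(a), this proves (a).

\no{5.4} For $a\ge0$ let $K_a=\oplus_{\rho;\,a(\rho)=a}K_\rho^{\oplus\dim\rho}$. We show:

(a) $\fD(K_a)\cong K_a[2a]$.

\noindent Let $\chi(M,M')=\sum_i(-1)^i\dim\Hom(M,M'[i])$. We first check that $\chi$ is symmetric. Let $\Delta_k,\nabla_k$ be the $!$- and $*$-extensions of the various irreducible equivariant local systems on the $G$-orbits in $\cY$. The $[\Delta_k]$ form a basis of the Grothendieck group of $\cD(\bY)$, and $\chi(\Delta_k,\nabla_{k'})=\delta_{kk'}$. So it is enough to see that $[\Delta_k]=[\nabla_k]$.

In a Bott--Samelson resolution of the orbit closure, the boundary is a divisor with normal crossings and $G$-stable components. Our local system is tame of rank one. Along a boundary stratum, the cohomology of its $*$-extension is either $0$, or a local system tensored with the exterior algebra of a nonzero vector space placed in degree $1$. In both cases its class is $0$, as required.

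Define an additive map $E\mapsto\{E\}$ from $\mathcal C$ to the free abelian group on $\cN$ by $\{N[k]\}=(-1)^kN$. Since the $m_N$ are even, $\{SE\}=\nu\{E\}$. By Proposition 4.4 and the symmetry of $\chi$, the element
$$\sum_\rho\chi(K_\rho,\mu)\{K_\rho\}$$
is fixed by $\nu$ when $\mu$ is the class of a simple perverse sheaf. By linearity it is fixed for any class $\mu$.

By 1.2(a) we can choose $\mu$ with $\ch(\mu)=|W|\,\mathrm{Reg}$. Then $\chi(K_\rho,\mu)=|W|\dim\rho$. Since $\nu$ preserves $\tp$, we deduce from 5.3(a) that each $\{K_a\}$ is fixed by $\nu$. All indecomposable summands of $K_a$ are members of $\cN$, with no shift. Hence $SK_a\cong K_a[2a]$. Finally, $SK_a=\fD(K_a)$, since $K'_\rho=\fD(K_{\rho^*})$ and $a(\rho^*)=a(\rho)$. This proves (a).

\begin{stm}{Theorem 5.5} Let $J\subset I$ and $\rho\in\Irr\G$.

{\rm(a)} $C_{\emptyset,\rho}[a(\rho)]$ is a nonzero perverse sheaf on $\cB$.

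{\rm(b)} For any $a\ge0$, the $\G$-equivariant complex $\oplus_{\rho';\,a(\rho')=a}\,\rho'\otimes C_{J,\rho'}[a]$ on $\cP_J$ is isomorphic to its Verdier dual.

{\rm(c)} The $\rho$-isotypic part of $\pH^j(f_{J!}\Q)$ is $0$ unless
$$|j-2d-a(\rho)|\le\min(a(\rho),d_J).$$

{\rm(d)} The $\G\times\G$-module $\rho^*\boxtimes\rho$ occurs in $H^{2d+2i}_c(X,\Q)$ for $0\le i\le a(\rho)$. Thus, for $J=I$, both bounds in {\rm(c)} are attained for every $\rho$.
\end{stm}
We use 3.2(b). The functor $F_!\alpha^*[d]$ is $t$-exact and kills no nonzero object, so (a) follows from 3.3(a) and 5.3(a). The functor $\pi_{J!}F_!\alpha^*[d]$ commutes with $\fD$, so (b) follows from 5.4(a).

By 1.4(a), the complex in (b) lies in ${}^p\cD^{\ge-a}$. Being self-dual, it also lies in ${}^p\cD^{\le a}$. By (a) it is the direct image of a perverse sheaf under $\pi_J$, a proper map with fibres of dimension $d_J$. Hence its perverse cohomology also lies in degrees $[-d_J,d_J]$. This proves (c).

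Finally, (d) follows from 3.2(c) and 3.3(a),(b) with $N=K_{\rho^*}$. The theorem is proved.

\begin{stm}{Corollary 5.6} Let $A\in\bS(\cB)$. The multiplicity of $A$ in $C_{\emptyset,\rho}[a(\rho)]$ is
$$m(\rho,A)=\sum_{y,\theta}(-1)^{l(y)+a(\rho)}(R_{y,\theta^{-1}}:\rho)\,(\Delta_{y,\theta}:A).$$
The complex $f_{\emptyset!}\Q$ is the direct sum of its shifted perverse cohomology sheaves, and for every $j$,
$$(\pH^j(f_{\emptyset!}\Q):A)=\sum_{\rho;\ a(\rho)=j-2d}m(\rho,A)\dim\rho.$$
\end{stm}
This follows from 5.5(a) and 2.1(b).

\no{5.7} The numbers $(\Delta_{y,\theta}:A)$ are values at $1$ of inverse Kazhdan--Lusztig polynomials \cite{KL}, \cite[Ch.~1]{L2}. If $\rho$ is unipotent, only $\theta=1$ contributes, and
$$m(\rho,A_{w,1})=\sum_{y\ge w}(-1)^{l(y)+a(\rho)}P_{w_Iy,w_Iw}(1)\,(R_{y,1}:\rho).$$
For example, let $\G=GL_3(\mathbf F_q)$ and $I=\{s,t\}$, and let $\rho$ be the unipotent representation of dimension $q^2+q$. Then $a(\rho)=1$. The perverse sheaf $C_{\emptyset,\rho}[1]$ has composition factors $A_{s,1},A_{t,1}$ (twice each) and $A_{st,1},A_{ts,1}$ (once each).

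\no{5.8} We record a consequence for Deligne--Lusztig varieties.

(a) {\it Let $y$ be maximal, in the Bruhat order, among the elements such that $\rho$ occurs in $H^*_c(\tilde\cB_y,\Q)$. Then $\rho$ occurs there only in degree $l(y)+a(\rho)$.}

\noindent By 2.1(a), $\cB_y$ is open in the support of $C_{\emptyset,\rho}$. So $i_y^*C_{\emptyset,\rho}[a(\rho)]$ is perverse by 5.5(a), and we apply 2.1(a) again. For $y=w_I$ and unipotent $\rho$, this is Lusztig's result that the cohomology groups of $\cB_{w_I}$ are disjoint \cite{L1}.

\section*{Index of Notation}
1.1. $d,r,I,c,\cB,O_y,\cP_J,\pi_J,w_J,d_J,{}^JW,\fD$

1.2. $\cB_y,\tilde\cB_y,T_y,\cE_{y,\theta},\Delta_{y,\theta},R_{y,\theta}$

1.3. $J_w,\Lambda_w,\cP_J^w,\bS(\cP_J),\Delta(w,M),A_{y,\theta}$

1.4. $f_J,C_{J,\rho}$

1.5. $a(\rho)$

3.1. $\cY,\bY,\alpha,\beta$

3.2. $\ch,\hc_!,\hc_*,K_\rho,K'_\rho$

3.3. $\tp,\bt$

4.2. $\bar\cY,\bH,\tau$

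5.1. $\cN,S,\nu$

\end{document}
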